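\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newtheorem{proc}{Procedure}
\newtheorem{exam}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\GATE}{\mathrm{GATE}}
\newcommand{\DTE}{\mathrm{DTE}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Minimax Risk for Network Experiments\\ via Principal Component Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under arbitrary neighborhood interference, the outcome of a unit may depend in any way on the treatments given to it and to its neighbors. On typical networks with $n$ units and degree $d$, the best available designs guarantee a mean squared error of order $d^2/n$ for the global effect of treatment and $d/n$ for the direct effect. In this paper, we show that these rates are not optimal, and we find the optimal ones together with their constants. On Erd\H{o}s--R\'enyi and random regular graphs, the minimax risks over all designs and all estimators are asymptotic to $d^2/(2n\log d)$ and $d/(n\log d)$. The same rates hold for every graphon that is bounded above and below. The optimal procedures are exactly unbiased and run in polynomial time, and their guarantees apply to any fixed network whose neighborhoods have limited overlap. They sample more units than inverse probability weighting can support, and then cancel the resulting noise by balancing the leading principal components of the conflict graph, adapting an idea of Li and Wager.
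\end{abstract}

\section{Introduction}

When experimental units interact through a network, the outcomes that define a causal effect often cannot be observed together. To see how a unit would fare if everyone were treated, we must treat its whole neighborhood. Doing so hides the all-control outcome of every unit within two steps of it. The accuracy of a network experiment therefore depends heavily on its design, and many designs have been proposed \citep{ugander2013,jagadeesan2020,ugander2023}.

\citet{kandiros2024} ask for the optimal rate of estimation, given a network and a causal effect. They encode the incompatibilities between units in a conflict graph. Their conflict graph design has variance $O(\lambda/n)$, where $\lambda$ is the top eigenvalue of that graph. On a random network of degree $d$, this is of order $d^2/n$ for the global effect and $d/n$ for the direct effect. \citet*{kandiros2026} develop a minimax theory for the problem. They prove lower bounds, draw their upper bounds from the same design, and study random regular graphs as an example. \citet{karwa2026} also reduce the minimax problem to the conflict graph, both with and without a requirement of unbiasedness. To our knowledge, however, matching upper and lower bounds have not been obtained even for the basic models of a random network. Can any experiment improve on the conflict graph design there, and if so, by how much?

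In this paper, we answer these questions with an idea from \citet{li2022}. They study the indirect effect in a Bernoulli trial, with smooth anonymous interference on a random graph. They find that the natural unbiased estimator is dominated by noise along the leading eigenvectors of the network, and they remove this noise by adjusting the estimator's weights, a step they call principal component (PC) balancing. We consider different estimands, allow arbitrary interference, and optimize over designs. Nevertheless, the same kind of noise is what holds inverse probability weighting at the rate $\lambda/n$. Once it is removed, we obtain procedures that are minimax optimal on random graphs, including the constant.

\subsection{Minimax Risk under Neighborhood Interference}

Units $i=1,\dots,n$ are the vertices of a known undirected graph. Let $\cN_i$ consist of $i$ and its neighbors. Each unit has fixed potential outcomes $Y_i(w)$ for $w\in\{0,1\}^n$. The experimenter draws an assignment $W$ and observes $Y_i=Y_i(W)$.

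\begin{assu}[Neighborhood Interference]\label{a:nbhd}
$Y_i(w)$ depends on $w$ only through its restriction to $\cN_i$.
\end{assu}

A contrast specifies, for each unit $i$, two distinct \emph{targets} in $\{0,1\}^{\cN_i}$, numbered $1$ and $0$. With $y_i^1$ and $y_i^0$ the corresponding outcomes, the estimand is $\tau=n^{-1}\sum_i(y_i^1-y_i^0)$. Our main examples are the global and direct effects,
\[
\tau_{\GATE}=\frac1n\sum_i\big(Y_i(\one)-Y_i(\mathbf 0)\big),\qquad
\tau_{\DTE}=\frac1n\sum_i\big(Y_i(e_i)-Y_i(\mathbf 0)\big),
\]
where $e_i$ treats unit $i$ alone.

\begin{assu}[Second Moments]\label{a:mom}
$n^{-1}\sum_i (y_i^a)^2\le1$ for $a=0,1$.
\end{assu}

The minimax risk of the graph is
\[
R=\inf_{\text{design},\ \hat\tau}\ \sup_{Y(\cdot)}\ \E\big[(\hat\tau-\tau)^2\big],
\]
where the supremum is over potential outcomes satisfying Assumptions \ref{a:nbhd} and \ref{a:mom}.\footnote{We let $\hat\tau$ use the auxiliary randomness of the design. This does not change $R$, because averaging over that randomness given $W$ preserves the mean and cannot increase the risk.} We write $R_{\GATE}$ and $R_{\DTE}$ in the two examples. Our lower bounds use only outcomes in $[-1,1]$, so our results also hold if Assumption \ref{a:mom} is replaced by $|Y_i(w)|\le 1$.

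Following \citet{kandiros2024}, we define the \emph{conflict matrix} $H\in\{0,1\}^{n\times n}$ by setting $H_{ij}=1$ if some target of $i$ disagrees with some target of $j$ on $\cN_i\cap\cN_j$. It is symmetric with unit diagonal. For the global effect, $H_{ij}=1$ when $i$ and $j$ are within distance two. For the direct effect, $H_{ij}=1$ when they are within distance one. Throughout, $D$ is an upper bound on the row sums of $H$. We call $(H^2)_{jk}$ the \emph{overlap} of $j$ and $k$; it counts the units in conflict with both.

Our estimators have the form
\begin{equation}\label{eq:est}
\hat\tau=\frac1n\sum_i(\gamma_i^1-\gamma_i^0)Y_i,
\end{equation}
where $\E[\gamma_i^a]=1$, and $\gamma_i^a=0$ unless unit $i$ receives its target $a$. Any such estimator is unbiased, and under Assumption \ref{a:mom} it satisfies
\begin{equation}\label{eq:op}
\big(n\,\E[(\hat\tau-\tau)^2]\big)^{1/2}\le\|\Cov(\gamma^1)\|^{1/2}+\|\Cov(\gamma^0)\|^{1/2}.
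\end{equation}

Our upper bounds are for fixed graphs. To show that they are sharp, we evaluate $R$ on random regular graphs and on the following model. The graph is drawn first, and the worst-case potential outcomes may depend on it.

\begin{assu}[Random Graph]\label{a:graph}
Given independent uniform variables $U_i$ on $[0,1]$, edges appear independently with probabilities $(d/n)\,G(U_i,U_j)$. The symmetric graphon $G$ satisfies $0<c_l\le G\le c_u<\infty$, and $d$ may depend on $n$.
\end{assu}

\subsection{Overview of Main Contributions}

First, in Section \ref{sec:gate}, we study the global effect. We give a design and an unbiased estimator with risk at most $(1+o(1))D/(n\log D)$ whenever distinct units have small overlap. A version of the bound allows each unit to overlap heavily with some others.

Next, in Section \ref{sec:dte}, we obtain the analogous bound for the direct effect. Here the treated units must also avoid each other, so the design is sequential. The same design gains a logarithmic factor for any contrast whose overlaps are small.

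Finally, in Section \ref{sec:minimax}, we prove matching lower bounds. On Erd\H{o}s--R\'enyi and random regular graphs, in the ranges of $d$ stated there,
\[
R_{\GATE}\sim\frac{d^2}{2n\log d},\qquad R_{\DTE}\sim\frac{d}{n\log d}.
\]
We also show that the global effect on an Erd\H{o}s--R\'enyi graph ceases to be consistently estimable at degree $\sqrt{n\log n}$, whereas earlier guarantees stop at $\sqrt n$.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $C$ for a constant whose value may change between uses. Logarithms are natural, and $0^0=1$. A statement holds with high probability if its probability tends to one as $n\to\infty$. For a matrix $F$ with singular value decomposition $\sum_r s_ru_rv_r^\top$ and a threshold $t>0$, we define
\begin{equation}\label{eq:B}
F_{>t}=\sum_{r:\,s_r>t}s_ru_rv_r^\top,\qquad B_t(F)_{jl}=(1-H_{jl})\,(F_{>t})_{jl}.
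\end{equation}
Thus $B_t(F)$ keeps the leading principal components of $F$ and is zero on conflicting pairs. Proofs not given in the text are in Appendix \ref{sec:proofs}.

\section{Estimating the Global Effect}\label{sec:gate}

Designs for the global effect usually partition the graph into clusters and randomize each cluster \citep{ugander2013,ugander2023}. The conflict graph design instead reserves about $n/\lambda$ units for each arm. We use a simple and very asymmetric design, in the spirit of ego-network experiments \citep{saintjacques2019}. It treats the neighborhoods of a random sample of seeds and leaves everyone else in control.

\subsection{Inverse Probability Weighting}

Draw independent counts $\xi_l\sim\mathrm{Poisson}(q)$, and call $l$ a seed if $\xi_l>0$. Treat exactly those units that lie in $\cN_l$ for some seed $l$. We then observe $y^1_l$ for every seed. We observe $y_j^0$ whenever $(H\xi)_j=0$, which has probability at least $e^{-qD}$.

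If $q$ is slightly below $(\log D)/D$, the expected number of observed control outcomes still far exceeds the expected number of seeds. This is a standard way to find large empty bipartite subgraphs \citep[see, e.g.,][]{axenovich2021}. It suggests that a risk of $1/(nq)\approx D/(n\log D)$ could be within reach. The natural estimator, however, does not achieve it.

\begin{prop}\label{p:ht}
Let $\gamma_j^1=\xi_j/q$ and $\gamma_j^0=1\{(H\xi)_j=0\}/\PP[(H\xi)_j=0]$, and let $\bar D$ be the average row sum of $H$. For every $q>0$, the worst-case risk of \eqref{eq:est} is at least $\max\{1/q,\,q\bar D^2\}/n\ge\bar D/n$.
\end{prop}

The difficulty is that one seed removes about $D$ potential controls at once. To first order, $\gamma^0-\one$ equals $-H(\xi-q\one)$, which has covariance $qH^2$. This is large along the leading eigenvectors of $H$. When overlaps are small, there are few such eigenvectors, and so we may hope to balance them.

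\subsection{PC-Balancing Weights}

\citet{li2022} balance principal components by adding a combination of eigenvectors to their weights. We cannot do so, since most of our weights must be zero. We use a multiplicative adjustment instead.

\begin{lemm}\label{l:cov}
Let $K$ be any real matrix with $K_{jl}=-1$ whenever $H_{jl}=1$, and set
\begin{equation}\label{eq:weights}
\gamma_j^0=\prod_l(1+K_{jl})^{\xi_l}e^{-qK_{jl}}.
\end{equation}
Then $\gamma_j^0=0$ unless $(H\xi)_j=0$. Moreover, $\E[\gamma_j^0]=1$ and $\Cov(\gamma_j^0,\gamma_k^0)=\exp\{q(KK^\top)_{jk}\}-1$.
\end{lemm}

\begin{proof}
A seed in conflict with $j$ contributes a zero factor. For the moments, apply $\E[(1+z)^{\xi_l}]=e^{qz}$ with $1+z=1+K_{jl}$ and with $1+z=(1+K_{jl})(1+K_{kl})$.
\end{proof}

Inverse probability weighting is the case $K=-H$. The entries of $K$ on non-conflicting pairs are free, and we use them to cancel the leading principal components of $H$. The achievable gain depends on how many units have heavily overlapping conflicts.

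\begin{assu}[Few Near Twins]\label{a:twins}
For some $f\le D$, with $L=\log f$, the following holds. For every $j$, at most $D/f$ units $k$, counting $j$ itself, have $(H^2)_{jk}>D/L^8$. We call these units the near twins of $j$.
\end{assu}

If all pairs of distinct units have overlap at most $D/(\log D)^8$, we may take $f=D$. Smaller values of $f$ accommodate clustering, such as households whose members have the same contacts.

\begin{proc}[PC-balanced seeding]\label{proc:gate}
The inputs are $H$, $D$ and $f$.
\begin{enumerate}
\item Set $L=\log f$, $q=(L-2\log L)/D$, $t=D/L^2$ and $K=B_t(H)-H$.
\item Draw independent $\xi_l\sim\mathrm{Poisson}(q)$, and treat the union of the $\cN_l$ with $\xi_l>0$.
\item Report \eqref{eq:est} with $\gamma_j^1=\xi_j/q$ and with $\gamma_j^0$ given by \eqref{eq:weights}.
\end{enumerate}
\end{proc}

\begin{theo}\label{t:gate}
There are universal constants $f_0$ and $C$ with the following property. On any graph, under Assumptions \ref{a:nbhd}, \ref{a:mom} and \ref{a:twins} with $f\ge f_0$, Procedure \ref{proc:gate} is unbiased for $\tau_{\GATE}$ and
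\[
\E\big[(\hat\tau-\tau_{\GATE})^2\big]\le\Big(1+\frac{C}{\sqrt{\log f}}\Big)\frac{D}{n\log f}.
\]
\end{theo}

The theorem needs no low-rank structure and no eigenvalue gap. The procedure costs one eigendecomposition and $O(n^2)$ further operations. After balancing, the control arm contributes a vanishing share of the worst-case variance, which makes inference simple.

\begin{coro}\label{c:clt}
In the setting of Theorem \ref{t:gate}, let $f\to\infty$ and $nq\to\infty$. Suppose that $n^{-1}\sum_i(y_i^1)^4$ is bounded and that $n^{-1}\sum_i(y_i^1)^2$ is bounded away from zero. Then, with $\hat\sigma^2=(nq)^{-1}\sum_i\xi_iY_i^2$,
\[
\sqrt{nq}\,(\hat\tau-\tau_{\GATE})/\hat\sigma\Rightarrow N(0,1).
\]
\end{coro}

\subsection{Proof of Theorem \ref{t:gate}}

We first show that small overlaps force the leading principal components to be spread out. Deleting their entries on conflicting pairs then changes them very little.

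\begin{lemm}\label{l:spec}
Let $0\le F\le H$ entrywise, let $\beta\ge\max_j(H^4)_{jj}$, and let $B=B_t(F)$. Then, for all $j$ and $l$,
\[
\sum_mB_{jm}^2\le\frac{\beta}{t^2},\qquad|B_{jl}|\le\frac{\beta}{t^3},\qquad\|B-F\|\le t+\frac{\sqrt{\beta D}}{t}.
\]
\end{lemm}

\begin{proof}
We have $\sum_rs_r^4u_{rj}^2=((FF^\top)^2)_{jj}\le\beta$, and likewise $\sum_rs_r^4v_{rl}^2\le\beta$. Hence row $j$ of $F_{>t}$ has squared norm $\sum_{s_r>t}s_r^2u_{rj}^2\le\beta/t^2$. By Cauchy--Schwarz, $|(F_{>t})_{jl}|\le t^{-3}\sum_rs_r^4|u_{rj}v_{rl}|\le\beta/t^3$. Both bounds pass to $B$. Finally, $\|F-F_{>t}\|\le t$, and for any vector $z$,
\[
\|(F_{>t}-B)z\|^2=\sum_j\Big(\sum_l(F_{>t})_{jl}H_{jl}z_l\Big)^2\le\frac{\beta}{t^2}\sum_{j,l}H_{jl}z_l^2\le\frac{\beta D}{t^2}\|z\|^2.\qedhere
\]
\end{proof}

We now prove the theorem, taking $f_0$ large enough for each inequality below. The entries of $H^2$ are at most $D$, and its row sums are at most $D^2$. Separating the near twins of $j$ from the other units gives
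\[
(H^4)_{jj}=\sum_k(H^2)_{jk}^2\le\frac{D^3}{f}+\frac{D^3}{L^8}\le\frac{2D^3}{L^8}.
\]
By Lemma \ref{l:spec}, the rows of $B=B_t(H)$ have squared norm at most $b=2D/L^4$, and $\|K\|\le3D/L^2$. Put $\Gamma=qKK^\top$. Since $B$ and $H$ have disjoint supports,
\begin{equation}\label{eq:Gamma}
\|\Gamma\|\le\frac{9D}{L^3},\qquad\Gamma_{jj}\le q(D+b)\le L-2\log L+1\le L.
\end{equation}

By Lemma \ref{l:cov}, $\Cov(\gamma^0)=\Gamma+\Omega$, where $\Omega_{jk}=e^{\Gamma_{jk}}-1-\Gamma_{jk}\ge0$. We bound $\|\Omega\|$ by the largest row sum of $\Omega$. If $k$ is not a near twin of $j$, then
\[
|\Gamma_{jk}|\le q\big(D/L^8+2\sqrt{bD}+b\big)\le1,
\]
so that $\Omega_{jk}\le\Gamma_{jk}^2$. These entries sum to at most $(\Gamma^2)_{jj}\le\|\Gamma\|\,\Gamma_{jj}\le9D/L^2$. If $k$ is a near twin of $j$, we use $|\Gamma_{jk}|\le\max_i\Gamma_{ii}$ to get $\Omega_{jk}\le e^{|\Gamma_{jk}|}\le ef/L^2$. There are at most $D/f$ such entries. Altogether,
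\begin{equation}\label{eq:control}
\|\Cov(\gamma^0)\|\le\frac{9D}{L^3}+\frac{(9+e)D}{L^2}\le\frac{13D}{L^2}.
\end{equation}
Meanwhile, $\|\Cov(\gamma^1)\|=1/q=D/(L-2\log L)$. The theorem follows from \eqref{eq:op}. \qed

\section{Estimating the Direct Effect}\label{sec:dte}

To observe $Y_i(e_i)$, we must treat $i$ and none of its neighbors. Designs based on independent sets are therefore natural \citep{karwa2018}. \citet{jagadeesan2020} analyze a design based on quasi-colorings, and \citet{kandiros2024} obtain a variance of order $D/n$.

Locally sparse graphs have independent sets of density about $(\log D)/D$ \citep{ajtai1980,shearer1983}. Large independent sets alone, however, do not give a good experiment. On a disjoint union of complete bipartite graphs we can treat half of the units, yet a component reveals the two kinds of outcome together only if the other side of it is lost entirely. We need a random independent set that leaves enough controls, with weights that are nearly uncorrelated in every direction.

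\subsection{A Sequential Design}

We visit the units in turn and select each with probability proportional to a running weight. This weight drops to zero when a conflicting unit is selected, and otherwise grows so as to remain a martingale. Such updates come from the literature on graph coloring \citep{johansson1996}, and our single-pass form is close to that of \citet{martinsson2025}. We add a budget rule that keeps the weights bounded, and we apply PC balancing to both arms.

\begin{proc}[PC-balanced sequential selection]\label{proc:dte}
The inputs are $H$, $D$, and a number $\kappa\ge1$ such that $(H^2)_{jk}\le\kappa$ for all $j\ne k$.
\begin{enumerate}
\item Set $L=\log(D/\kappa)$, $q=(L-2\sqrt L)/D$, $\Lambda=L-\sqrt L$ and $t=D/L^2$. Set $x_j(0)=1$ for all $j$.
\item For $l=1,\dots,n$, call step $l$ \emph{slowed} if $\sum_{m<l}H_{jm}p_m>\Lambda$ for some $j$ with $H_{jl}=1$. Let $p_l=q\,x_l(l-1)/D$ if the step is slowed, and $p_l=q\,x_l(l-1)$ otherwise. Draw $\xi_l\sim\mathrm{Bernoulli}(p_l)$, and set
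\[
\eta_l=\frac{\xi_l-p_l}{1-p_l},\qquad x_j(l)=x_j(l-1)(1-H_{jl}\eta_l)\quad\text{for all }j.
\]
\item Treat the units with $\xi_l=1$.
\item Let $F^0=H$ and $F^1_{jl}=H_{jl}1\{l<j\}$. For $a=0,1$, let $B^a=B_t(F^a)$ and $b_j^a(l)=\prod_{m\le l}(1+B^a_{jm}\eta_m)$. Report \eqref{eq:est} with
\[
\gamma_j^0=x_j(n)\,b_j^0(n),\qquad\gamma_j^1=\frac{\xi_j}{p_j}\,x_j(j-1)\,b_j^1(n),
\]
where $\gamma_j^1=0$ if $p_j=0$.
\end{enumerate}
\end{proc}

If $\xi_l=1$, then $\eta_l=1$, and $x_j$ becomes zero for every $j$ in conflict with $l$. Hence no two selected units conflict, and $\gamma_j^a\ne0$ only if $j$ receives its target $a$.

\begin{theo}\label{t:dte}
Fix $\alpha>0$, and consider any graph for which $\kappa\le D^{1-\alpha}$. Under Assumptions \ref{a:nbhd} and \ref{a:mom}, and for $D$ large enough, Procedure \ref{proc:dte} is well defined and unbiased for $\tau_{\DTE}$, and
\[
\E\big[(\hat\tau-\tau_{\DTE})^2\big]\le(1+o(1))\,\frac{D}{n\log(D/\kappa)}.
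\]
Here $o(1)$ tends to zero as $D\to\infty$, uniformly in $n$ and in the graph.
\end{theo}

The analysis of the weights uses only that $H$ is a symmetric $0/1$ matrix with unit diagonal. It therefore also covers other contrasts, including the spillover effects of \citet{kandiros2024}.

\begin{coro}\label{c:general}
For any contrast whose conflict matrix satisfies the conditions of Theorem \ref{t:dte}, there are a design and an unbiased estimator with risk at most $(4+o(1))D/(n\log(D/\kappa))$.
\end{coro}

\subsection{Proof of Theorem \ref{t:dte}}

Throughout the proof, $D$ is large and $\alpha\log D\le L\le\log D$. Define
\[
M=2e^\Lambda,\qquad\bar p=qM,\qquad\varepsilon=L^7e^{-\sqrt L},\qquad K^a=B^a-F^a.
\]
Then $M\le2De^{-\sqrt L}$ and $\kappa\bar p\le2Le^{-\sqrt L}$. Since $(H^4)_{jj}\le D^2+\kappa D^2\le2\kappa D^2$, Lemma \ref{l:spec} gives
\begin{equation}\label{eq:Bdte}
\sum_l(B_{jl}^a)^2\le2\kappa L^4,\qquad|B_{jl}^a|\le\frac{2\kappa L^6}{D}\le1,\qquad\|K^a\|\le\frac{2D}{L^2}.
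\end{equation}
We use three facts about the design. The weights are bounded, the budget rule is rarely triggered, and the weights of different units are nearly independent in their low moments.

\begin{prop}\label{p:bounded}
For all $j$ and $l$, we have $0\le x_j(l)\le M$ and $p_l\le\bar p\le1/2$.
\end{prop}

\begin{prop}\label{p:slow}
Each step is slowed with probability at most $D^{-10}$.
\end{prop}

\begin{prop}\label{p:mixed}
Fix $l$ and $a$. Consider a product of at most five factors of the form $x_j(l)$ or $b_j^a(l)$, in which the $x$-factors have distinct indices. Its expectation is $1+O(\varepsilon)$.
\end{prop}

We now express the final weights as martingales. Let $g_j^a(l)=x_j(l)b_j^a(l)$, except that $g_j^1(l)=(\xi_j/p_j)\,x_j(j-1)\,b_j^1(l)$ for $l\ge j$. Ratios with $p_j=0$ are read as zero; in that case $x_j(j-1)=0$. Then $g_j^a(0)=1$ and $g_j^a(n)=\gamma_j^a$. Because $B^a$ vanishes wherever $H$ does not,
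\[
g_j^a(l)-g_j^a(l-1)=g_j^a(l-1)\Big(K_{jl}^a\eta_l+1\{a=1,\ j=l\}\,\frac{\xi_l-p_l}{p_l}\Big).
\]
Thus $g_j^a$ is a martingale, and $\E[\gamma_j^a]=1$. Let $V_a=\|\Cov(\gamma^a)\|$, which is finite because the design has finitely many outcomes. For a unit vector $y$, we have $y^\top(\gamma^0-\one)=Q_0$ and $y^\top(\gamma^1-\one)=Q_1+S$, where
\[
Q_a=\sum_l\eta_l\sum_jK_{jl}^a\,y_j\,g_j^a(l-1),\qquad S=\sum_ly_l\,g_l^1(l-1)\,\frac{\xi_l-p_l}{p_l}.
\]

We first show that $Q_a$ is negligible. In its $l$-th summand we drop the superscript $a$ and the time argument $l-1$, and write
\[
\sum_jK_{jl}y_jg_j=(K^\top y)_l+\sum_jB_{jl}y_j(g_j-1)-\sum_jF_{jl}y_j(g_j-1).
\]
The conditional variance of $\eta_l$ is $p_l/(1-p_l)\le2\min\{qx_l,\bar p\}$. Martingale increments are orthogonal, so $\E[Q_a^2]\le6(T_1+T_2+T_3)$, where
\begin{gather*}
T_1=q\sum_l\E[x_l]\,(K^\top y)_l^2,\qquad T_2=\bar p\sum_l\E\Big[\Big(\sum_jB_{jl}y_j(g_j-1)\Big)^2\Big],\\
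T_3=q\sum_l\E\Big[x_l\Big(\sum_jF_{jl}y_j(g_j-1)\Big)^2\Big].
\end{gather*}

The term $T_1$ is the one that balancing controls. Since $\E[x_l]=1$, we have $T_1\le q\|K\|^2\le4D/L^3$.

For $T_2$, the covariance matrix of a martingale increases with time, so $\|\Cov(g(l-1))\|\le V_a$. By \eqref{eq:Bdte}, $T_2\le\bar pV_a\sum_{j,l}B_{jl}^2y_j^2\le C\varepsilon V_a$.

For $T_3$, note that $g_j=x_jb_j$ whenever $F_{jl}=1$. For such indices $j$ and $k$, with $j$, $k$ and $l$ distinct, Propositions \ref{p:bounded} and \ref{p:mixed} give
\[
\big|\E[x_l(g_j-1)(g_k-1)]\big|\le C\varepsilon,\qquad\E[x_l(g_j-1)^2]\le M\,\E[x_lx_jb_j^2]+1\le CM.
\]
Similarly, $\E[x_l(g_l-1)^2]\le M^2\E[x_lb_l^2]+1\le CM^2$. We separate the term $j=l$ from the inner sum and use $(\sum_jH_{jl}|y_j|)^2\le D\sum_jH_{jl}y_j^2$. This yields
\[
T_3\le Cq\sum_l\Big((\varepsilon D+M)\sum_jH_{jl}y_j^2+M^2y_l^2\Big)\le CL\varepsilon D.
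\]

Combining the three bounds, we find
\begin{equation}\label{eq:Q}
\E[Q_a^2]\le C\big(D/L^3+\varepsilon V_a\big).
\end{equation}
For $a=0$, maximizing over $y$ and using $\varepsilon\to0$ gives $V_0\le CD/L^3$.

It remains to bound $S$, which is the leading term. When $p_l>0$, the ratio $x_l/p_l$ equals $1/q$ at an ordinary step and $D/q$ at a slowed step. By Cauchy--Schwarz and Propositions \ref{p:bounded}--\ref{p:mixed},
\[
\E[S^2]\le\frac1q\sum_ly_l^2\Big(\E[x_lb_l^2]+DM\,\E[b_l^4]^{1/2}D^{-5}\Big)=(1+o(1))\frac DL.
\]
Together with \eqref{eq:Q}, this gives $V_1^{1/2}\le(1+o(1))(D/L)^{1/2}+C\varepsilon^{1/2}V_1^{1/2}$, and hence
\begin{equation}\label{eq:V1}
V_1\le(1+o(1))D/L.
\end{equation}
The theorem follows from \eqref{eq:op}. \qed

\section{Minimax Risk on Random Graphs}\label{sec:minimax}

We now show that the two procedures cannot be improved on typical networks.

\begin{theo}\label{t:graphon}
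Under Assumption \ref{a:graph} with $d\ge(\log n)^2$, the following hold with high probability.
\begin{enumerate}
\item[(a)] If $d\le\sqrt n/(\log n)^5$, then
\[
(c_l^2-o(1))\frac{d^2}{2n\log d}\le R_{\GATE}\le(c_u^2+o(1))\frac{d^2}{2n\log d}.
\]
\item[(b)] If $d\le\sqrt n$, then
\[
(c_l-o(1))\frac{d}{n\log d}\le R_{\DTE}\le(c_u+o(1))\frac{d}{n\log d}.
\]
If $d\le n^{1-\alpha}$ for a fixed $\alpha>0$, then $R_{\DTE}$ is still of exact order $d/(n\log d)$.
\item[(c)] For the Erd\H{o}s--R\'enyi graph, where $G\equiv1$, we have $R_{\GATE}=(1+o(1))\,d^2/(2n\log d)$ whenever $d=o(\sqrt{n\log n})$. If instead $d\ge c\sqrt{n\log n}$ for a fixed $c>0$, then $R_{\GATE}$ is bounded away from zero.
\end{enumerate}
\end{theo}

\begin{theo}\label{t:regular}
For every $\delta>0$ there is a $d_0$ such that, for each fixed $d\ge d_0$, a uniformly random $d$-regular graph satisfies, with high probability,
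\[
\Big|\frac{2n\log d}{d^2}R_{\GATE}-1\Big|\le\delta,\qquad\Big|\frac{n\log d}{d}R_{\DTE}-1\Big|\le\delta.
\]
\end{theo}

The upper bounds are attained by unbiased estimators, while the lower bounds cover all estimators. Thus, on Erd\H{o}s--R\'enyi and random regular graphs, unbiasedness has no first-order cost. Nor is anything gained by assuming bounded outcomes in place of Assumption \ref{a:mom}.

The lower bounds use the fact that one assignment reveals only a conflict-free family of outcomes. This principle also underlies the theory of \citet{kandiros2026}. Our addition on this side is the constant, which comes from tracking the sizes of the two arms jointly. Let $n_a(w)$ be the number of units that receive their target $a$ under the assignment $w$. The first lemma uses a Beta prior, as in \citet{hodges1950}.

\begin{lemm}\label{l:bayes}
For every graph, every contrast and every $s>0$,
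\[
\sqrt R\ge\min_w\Big[\frac{s}{s+1}\Big(\frac1{s+n_1(w)}+\frac1{s+n_0(w)}\Big)\Big]^{1/2}-\sqrt{2/n}.
\]
\end{lemm}

\begin{lemm}\label{l:pairs}
Let $D_\star=(c_ld)^2$ for the global effect and $D_\star=c_ld$ for the direct effect, with $c_l=1$ for regular graphs. Let $n_\star=n\log(D_\star)/D_\star$, and fix $\delta\in(0,1)$. Suppose either that Assumption \ref{a:graph} holds with $d\to\infty$ and $n_\star\to\infty$, or that the graph is random $d$-regular with $d$ fixed and large enough given $\delta$. Then, with high probability,
\[
\frac{n_\star}{n_1(w)}+\frac{n_\star}{n_0(w)}\ge1-\delta\quad\text{for all }w\in\{0,1\}^n.
\]
\end{lemm}

Lemma \ref{l:pairs} explains why an asymmetric design can be optimal. It confines the arm sizes to one side of the curve $1/n_1+1/n_0=1/n_\star$, and the variance of a difference in means is constant along that curve. The symmetric point $n_1=n_0=2n_\star$ resembles a search problem for which there is evidence of computational hardness \citep{perkins2024}. Our designs work near the end of the curve, where $n_1\approx n_\star$ and $n_0$ is much larger.

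\begin{exam}[Households]
The dependence on $f$ in Theorem \ref{t:gate} is also sharp. Take a random $d$-regular graph on $n$ vertices, and let $D=d^2+1$. Replace each vertex by a clique of $h$ units, and join two cliques completely if their vertices were adjacent. Row sums and overlaps of the conflict matrix are multiplied by $h$. By the overlap bound in Appendix \ref{sec:pf_minimax}, Assumption \ref{a:twins} holds with $D'=hD$ and $f=D$. Now let the members of each clique share their target outcomes. Any outcomes revealed together in the new graph can be revealed together in the original graph, so the proof of the lower bound applies unchanged. The minimax risk on the $n'=hn$ units is therefore $(1+o(1))D'/(n'\log f)$ as $d\to\infty$, for every $h$.
\end{exam}

\section{Discussion}

We have determined the minimax risk of estimating global and direct effects under arbitrary neighborhood interference on random networks. The optimal experiments use more units than the conflict graph design, by a factor of order $\log d$. The extra units create correlated noise, but this noise is concentrated in a few principal components, where it can be cancelled without bias. Thus PC balancing, which \citet{li2022} introduced for a smooth outcome model and a Bernoulli design, also yields optimal procedures in a purely design-based problem.

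Some questions remain open. For non-constant graphons we have found the rate but not the constant. Our fixed-graph bounds involve the largest row sum of $H$, and so need not improve on $\lambda/n$ when degrees are very uneven. Our guarantees are also asymptotic in the degree, with slowly vanishing error terms, and we have not studied moderate degrees numerically. In that regime, Lemma \ref{l:cov} gives the exact covariance for every $q$ and $t$, so these parameters can be tuned on the network before the experiment is run.

\appendix

\section{Proofs}\label{sec:proofs}

We use two standard facts about random $d$-regular graphs with $d$ fixed \citep{wormald1999}. First, an event that holds with high probability for a uniform matching of the $dn$ half-edges also holds with high probability for the uniform simple graph. Second, with high probability, every ball of a given fixed radius contains at most one cycle. We also use Chernoff's bounds for a sum $X$ of independent indicators, including the form
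\begin{equation}\label{eq:chernoff}
\PP\big[X\ge6\,\E[X]+6\log n\big]\le2^{-6\log n}\le n^{-4}.
\end{equation}

\subsection{Proof of Proposition \ref{p:ht}}

If $y^1=\one$ and $y^0=\mathbf 0$, the risk is $1/(nq)$. If $y^1=\mathbf 0$ and $y^0=\one$, Lemma \ref{l:cov} with $K=-H$ shows that the risk is
\[
\frac1{n^2}\sum_{j,k}\big(e^{q(H^2)_{jk}}-1\big)\ge\frac{q\|H\one\|^2}{n^2}\ge\frac{q\bar D^2}{n}.
\]
The larger of these two bounds is at least their geometric mean $\bar D/n$. \qed

\subsection{Proof of Corollary \ref{c:clt}}

By \eqref{eq:control}, the control arm contributes a centered term of variance $O(1/L)$ to $\sqrt{nq}(\hat\tau-\tau_{\GATE})$. The remaining term is $(nq)^{-1/2}\sum_i(\xi_i-q)y_i^1$, with variance $\sigma^2=n^{-1}\sum_i(y_i^1)^2$. Since $q\le1$, we have $\E|\xi_i-q|^3\le Cq$. The third-moment Lyapunov ratio is therefore $O((nq)^{-1/2})$. Finally, $\hat\sigma^2$ has mean $\sigma^2$ and variance $O(1/(nq))$. Slutsky's lemma completes the proof. \qed

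\subsection{Proof of Corollary \ref{c:general}}

Select units as in steps 1 and 2 of Procedure \ref{proc:dte}, and compute $\gamma^1$ as in step 4. Draw independent fair signs $\zeta_i$. Give a selected unit its target $1$ if $\zeta_i=1$, and its target $0$ otherwise. The targets of distinct selected units agree wherever they overlap, so one assignment realizes them all. The estimator
\[
\hat\tau=\frac2n\sum_i\gamma_i^1\zeta_iY_i=\frac1n\sum_i\gamma_i^1\big[(y_i^1-y_i^0)+\zeta_i(y_i^1+y_i^0)\big]
\]
is unbiased. Its variance is at most $n^{-2}\{V_1\|y^1-y^0\|^2+(V_1+1)\|y^1+y^0\|^2\}\le4(V_1+1)/n$. Now apply \eqref{eq:V1}. \qed

\subsection{Proof of Proposition \ref{p:bounded}}

We argue by induction on $l$. Suppose that all weights lie in $[0,M]$ before time $l$. Then $p_m\le\bar p$ for $m\le l$, and $p_m\le\bar p/D$ if step $m$ is slowed. Fix $j$. The running sum $\sum_mH_{jm}p_m$ is at most $\Lambda+\bar p$ up to and including the first step at which it exceeds $\Lambda$. Every later step with $H_{jm}=1$ is slowed, and there are at most $D$ of them. Hence $\sum_{m\le l}H_{jm}p_m\le\Lambda+2\bar p$. Since $1-\eta_m=(1-\xi_m)/(1-p_m)$,
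\[
0\le x_j(l)\le\prod_{m\le l}(1-p_m)^{-H_{jm}}\le\exp\Big(\frac{\Lambda+2\bar p}{1-\bar p}\Big)\le M,
\]
where the last step uses $\bar p\Lambda\to0$. \qed

\subsection{Proof of Proposition \ref{p:slow}}

Let $Z_j=\sum_mH_{jm}\,x_m(m-1)$. If $\sum_mH_{jm}p_m>\Lambda$, then $Z_j>\Lambda/q\ge(1+L^{-1/2})D$. We bound the moment of $Z_j$ of order $r=\lceil L^2\rceil$.

For a set $J$ of at most $r$ units,
\[
\prod_{m\in J}x_m(m-1)=\prod_l(1-\eta_l)^{s_l},\qquad s_l=\sum_{m\in J}F^1_{ml}.
\]
Given the past, the $l$-th factor has mean $1$ if $s_l\le1$. Otherwise it has mean $(1-p_l)^{1-s_l}\le\exp\{\bar p\,s_l(s_l-1)\}$. The overlap bound gives $\sum_ls_l(s_l-1)\le\kappa r^2$. Hence the product has expectation at most $\exp(\bar p\kappa r^2)$.

Now expand $Z_j^r$ as a sum over sequences of $r$ indices. Each position holds either a new index, with at most $D$ choices, or an earlier index, with at most $r$ choices. In the second case we bound the factor by $M$. Thus
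\[
\E[Z_j^r]\le e^{\bar p\kappa r^2}(D+rM)^r\le2D^r,
\]
because $\bar p\kappa r^2\to0$ and $r^2M/D\to0$. By Markov's inequality and a union bound over the units $j$ with $H_{jl}=1$, step $l$ is slowed with probability at most $2D(1+L^{-1/2})^{-L^2}$. This is below $D^{-10}$ for large $D$, since $L\ge\alpha\log D$. \qed

\subsection{Proof of Proposition \ref{p:mixed}}

The $s$-th factor equals $\prod_{m\le l}(1+k_m^s\eta_m)$, where $k^s\in[-1,1]^n$ is a row of $-H$ or of $B^a$. For $s\ne s'$, we have $\sum_m|k_m^sk_m^{s'}|\le2\kappa L^6$. For two distinct rows of $H$ this follows from the definition of $\kappa$, and in the other cases it follows from \eqref{eq:Bdte}.

Since $|\eta_m|\le1$, all factors are nonnegative. Given the past, $\eta_m$ has mean zero, and its higher moments are at most $2\bar p$ in absolute value. The conditional mean of $\prod_s(1+k_m^s\eta_m)$ is therefore within the deterministic amount $c_m=C\bar p\sum_{s<s'}|k_m^sk_m^{s'}|$ of one. We have $\sum_mc_m\le C\bar p\kappa L^6=O(\varepsilon)$. By successive conditioning, the expectation lies between $\prod_m(1-c_m)$ and $\prod_m(1+c_m)$. \qed

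\subsection{Proof of Lemma \ref{l:bayes}}

Draw $\theta_0$ and $\theta_1$ independently, with $(1+\theta_a)/2\sim\mathrm{Beta}(s/2,s/2)$. Given these, let the $y_i^a$ be independent signs with means $\theta_a$. Set $Y_i(w)=0$ whenever $i$ receives neither target. Assumptions \ref{a:nbhd} and \ref{a:mom} then hold.

The randomness of the design is independent of these draws. Given that randomness, the data are two independent samples of sizes $n_1(W)$ and $n_0(W)$. The prior variance of $\theta_a$ is $1/(s+1)$, and its expected posterior variance after $k$ observations is $s/\{(s+1)(s+k)\}$. Hence $\E[(\hat\tau-\theta_1+\theta_0)^2]$ is at least the minimum over $w$ of the bracket in the lemma. Since $\E[(\tau-\theta_1+\theta_0)^2]\le2/n$, the triangle inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{l:pairs}}

Suppose that the inequality fails for some $w$. Round each of the two ratios up to a multiple of $\delta/4$, and call the results $1/x$ and $1/y$. Then $x,y\in[1,4/\delta]$ lie in a fixed finite set, and $1/x+1/y\le1-\delta/2$. There are disjoint sets $S$ and $T$, of sizes $k=\lceil xn_\star\rceil$ and $m=\lceil yn_\star\rceil$, whose units receive targets $1$ and $0$ respectively. Call such a pair of sets \emph{feasible}.

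The number of pairs of sets of these sizes is at most $(en/k)^k(en/m)^m\le D_\star^{k+m}$. We show below that a given pair is feasible with probability at most
\begin{equation}\label{eq:feasible}
2\exp\{-(1-o(1))D_\star km/n\},
\end{equation}
where, for regular graphs, $o(1)$ refers to $n\to\infty$ followed by $d\to\infty$. The expected number of feasible pairs is then at most
\[
2\exp\{-(xy-x-y-o(1))\,n_\star\log D_\star\}.
\]
This tends to zero because $xy-x-y\ge\delta/2$. A union bound over $(x,y)$ proves the lemma.

\paragraph{Graphon model.} We may couple the graph so that it contains an Erd\H{o}s--R\'enyi graph with edge probability $\rho=c_ld/n$. For the direct effect, feasibility requires that no edge join $S$ to $T$. This has probability at most $(1-\rho)^{km}$, which gives \eqref{eq:feasible}. For the global effect, it requires that no other unit be adjacent to both sets. In the subgraph, each of the $n-k-m=(1-o(1))n$ other units is adjacent to both, independently, with probability
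\[
\big(1-(1-\rho)^k\big)\big(1-(1-\rho)^m\big)=(1-o(1))\rho^2km.
\]
Here we used $\rho(k+m)=O(\log d/d)$. Since $n\rho^2=D_\star/n$, this gives \eqref{eq:feasible}.

\paragraph{Regular graphs.} We work with a uniform matching of half-edges, revealed one pair at a time. For the direct effect, each of the $dk$ half-edges at $S$ must be matched outside $S\cup T$. This has probability at most $(1-m/n)^{dk}$.

For the global effect, reveal the partners of the half-edges at $S$, and then of those at $T$. Call a step a repeat if the partner lies at a vertex that is in $S\cup T$ or was reached earlier. There are at most $d(k+m)$ steps, and each is a repeat with conditional probability at most $2(d+1)(k+m)/n=O(\log d/d)$. The probability of more than $\sqrt d\,n_\star$ repeats is thus at most
\[
\big(C\log d/\sqrt d\big)^{\sqrt d\,n_\star}\le e^{-\sqrt d\,n_\star}\le e^{-D_\star km/n}
\]
for large $d$, where $C$ depends on $\delta$.

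Suppose that there are at most $\sqrt d\,n_\star$ repeats and that the pair is feasible. The first phase then reaches at least $dk-2\sqrt d\,n_\star$ new vertices, and leaves at least $(1-o(1))d^2k$ half-edges unmatched at them. The second phase has at least $dm-\sqrt d\,n_\star$ steps, and each must avoid those half-edges. Each does so with conditional probability at most $1-(1-o(1))dk/n$. This gives \eqref{eq:feasible}. \qed

\subsection{Proofs of Theorems \ref{t:graphon} and \ref{t:regular}}\label{sec:pf_minimax}

\paragraph{Lower bounds.} In all cases except the last claim of Theorem \ref{t:graphon}(c), we have $n_\star\to\infty$. Apply Lemma \ref{l:bayes} with $s=\sqrt{n_\star}$. If $\min_an_a(w)\le n_\star/2$, the bracket in that lemma eventually exceeds $1/n_\star$. Otherwise $s$ is negligible relative to both arm sizes, and Lemma \ref{l:pairs} shows that the bracket is at least $(1-\delta-o(1))/n_\star$. The term $\sqrt{2/n}$ is negligible for large $d$, since $n_\star/n=\log(D_\star)/D_\star$. As $\delta$ is arbitrary, $R\ge(1-o(1))D_\star/(n\log D_\star)$. These are the stated lower bounds.

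Now let $G\equiv1$ and $d\ge c\sqrt{n\log n}$. The graph contains an Erd\H{o}s--R\'enyi graph with $\rho=c\sqrt{\log n/n}$. Take $k=m=\lceil3/c^2\rceil$. By the calculation in the proof of Lemma \ref{l:pairs}, the expected number of feasible pairs is at most $n^{2k}\exp\{-(1-o(1))c^2k^2\log n\}\to0$. So, with high probability, $\min_an_a(w)<k$ for all $w$. Lemma \ref{l:bayes} with $s=1$ then gives $R_{\GATE}\ge1/(2k)-o(1)$.

\paragraph{Upper bounds for regular graphs.} Suppose that every ball of radius four contains at most one cycle. For the direct effect, we may take $D=d+1$ and $\kappa=3$ in Theorem \ref{t:dte}.

For the global effect, take $D=d^2+1$. The overlap of $j\ne k$ is at most a constant times the number of walks of length at most four from $j$ to $k$. Each such walk is obtained from a non-backtracking walk by inserting at most one back-and-forth step. There are $O(1)$ non-backtracking walks and $O(d)$ possible insertions. The overlap is therefore $O(d)$, which is below $D/(\log D)^8$ for large $d$. Theorem \ref{t:gate} applies with $f=D$.

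\paragraph{Upper bounds for graphons.} Condition on the $U_i$. Since $d\ge(\log n)^2$, with high probability all degrees are at most $\Delta=c_ud(1+d^{-1/8})$. By \eqref{eq:chernoff}, with high probability
\begin{equation}\label{eq:codeg}
|\cN_j\cap\cN_k|\le\kappa_0:=2+6c_u^2d^2/n+6\log n\quad\text{for all }j\ne k.
\end{equation}

For the direct effect, take $D=\Delta+1$. If $n^{1/4}\le d\le\sqrt n$, take $\kappa=\kappa_0=d^{o(1)}$. If $d<n^{1/4}$, the expected number of pairs with five common neighbors is $O(n^2(d^2/n)^5)=o(1)$, and we may take $\kappa=6$. In both cases $\log(D/\kappa)=(1+o(1))\log d$, and Theorem \ref{t:dte} gives the first claim of (b). If $\sqrt n<d\le n^{1-\alpha}$, then $\kappa_0\le D^{1-\alpha/2}$ for large $n$, which gives the second claim.

For the global effect, take $D=\Delta^2+1$ and fix $j\ne k$. Reveal all edges touching $\cN_j\cup\{k\}$. This determines $\cN_k$ and the ball $\mathcal B_j$ of radius two around $j$. A unit $i$ within distance two of both $j$ and $k$ is of one of three kinds:
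\begin{enumerate}
\item it lies in $\cN_j\cup\cN_k$;
\item it lies in $\cN_v$ for some $v\in\cN_j\cap\cN_k$;
\item it lies in $\mathcal B_j\setminus(\cN_j\cup\cN_k)$ and is adjacent to some $v\in\cN_k\setminus(\cN_j\cup\{k\})$.
\end{enumerate}
The pairs $(i,v)$ of the third kind have not been revealed. There are at most $\Delta D$ of them when the revealed degrees are at most $\Delta$. By \eqref{eq:chernoff}, \eqref{eq:codeg} and a union bound, with high probability all $j\ne k$ satisfy
\[
(H^2)_{jk}\le(\kappa_0+2)(\Delta+1)+6c_u\frac dn\Delta D+6\log n\le CD\Big(\frac{\log n}{d}+\frac{d^2}{n}\Big).
\]
This is $o(D/(\log D)^8)$ when $(\log n)^2\le d\le\sqrt n/(\log n)^5$. Theorem \ref{t:gate} with $f=D$ gives (a).

\paragraph{The remaining range in (c).} By passing to subsequences and using (a), it suffices to consider $G\equiv1$ with $\sqrt n/(\log n)^5\le d=o(\sqrt{n\log n})$. Here the only component that needs balancing is the constant vector, and we balance it by fixing the number of seeds.

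Fix $\delta\in(0,1)$ and let $k=\lfloor(1-\delta)n\log n/d^2\rfloor$, so that $k\to\infty$ and $k\le(\log n)^{11}$. Draw $k$ seeds uniformly with replacement, and treat their neighborhoods. Let $\gamma_j^1$ be $n/k$ times the number of draws of $j$. Then $\|\Cov(\gamma^1)\|\le n/k$. For a set $J$ of one or two units, let $\pi_J$ be the fraction of units that conflict with no member of $J$. Let $\gamma_j^0=\pi_j^{-k}$ if no seed conflicts with $j$, and $\gamma_j^0=0$ otherwise. Then $\E[\gamma_j^0]=1$ and
\[
\Cov(\gamma_i^0,\gamma_j^0)=\big(\pi_{\{i,j\}}/(\pi_i\pi_j)\big)^k-1.
\]

Given the edges touching $J$, the count $n\pi_J$ is binomial with $n-|J|-N_J$ trials and success probability $(1-d/n)^{N_J}$. Here $N_J$ is the number of neighbors of $J$ outside $J$. With high probability, all degrees $d_j$ equal $(1+o(1))d$, and $N_J=\sum_{j\in J}d_j-O(\log n)$ by \eqref{eq:codeg}. The binomial mean is then $n^{1-o(1)}$. By Chernoff's bound, with high probability, for all such $J$,
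\[
\pi_J=\big(1+O(n^{-1/3})\big)\prod_{j\in J}(1-d/n)^{d_j}.
\]
The diagonal entries of $\Cov(\gamma^0)$ are therefore at most $n^{1-\delta+o(1)}$, and the other entries are $O(kn^{-1/3})$. Summing over a row gives $\|\Cov(\gamma^0)\|=o(n/k)$. By \eqref{eq:op}, $R_{\GATE}\le(1+o(1))/k$. Since $\log n=(2+o(1))\log d$ and $\delta$ is arbitrary, this proves (c). \qed

\end{document}
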